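\documentclass{amsart}
\usepackage[hmargin=3.2cm,top=3cm,bottom=3cm,includehead]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\MMM}{\mathscr M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{Step #1.}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\title{A pathwise approach to the Voltage-Conductance kinetic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
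We give short proofs of the three main results of Fonte Sanchez and Mischler on
the Voltage-Conductance kinetic equation: existence of bounded solutions for
weak interaction, constructive exponential stability of a steady state, and
ultracontractivity of the linear flow. Written as a phase on a circle, the
voltage solves a one-sided Lipschitz equation and is monotone in the
conductance. Together with the Cameron--Martin formula, this gives a pointwise
bound on the transition density and a Doeblin condition, from which the results
follow. No De Giorgi--Nash--Moser theory is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A conductance-based integrate-and-fire neuron is described by its voltage $v$
and its excitatory conductance $y$. The conductance pushes the voltage up and a
leak pulls it down. When the voltage reaches a threshold, the neuron spikes and
the voltage is reset. For a large network of such neurons, the distribution of
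$(v,y)$ is modelled by the Voltage-Conductance kinetic (VCk) equation
\cite{CTSM}. Its analysis was started by Perthame and Salort \cite{PS} and
continued in \cite{DPSZ,DKXZ,FM,FMS}. In this paper we reprove the three main
theorems of Fonte Sanchez and Mischler \cite{FM} by following the trajectory of
a single neuron.

\subsection{The VCk equation}
Fix $0<v_F<v_E$, three numbers $y_L,a_*,y_*>0$ and a connectivity $\cc\ge0$. We
write $x=(v,y)$ for a point of $\OO:=(0,v_F)\times(0,\infty)$. The equation is
\begin{equation}\label{eq:VCk}
\partial_tF+\partial_v(JF)+\partial_y(K_FF-a_F\partial_yF)=0
\quad\text{in }(0,\infty)\times\OO,
\end{equation}
where
\[
J:=y(v_E-v)-y_Lv,\qquad K_F:=y_*+\cc\,\NN_F-y,\qquad a_F:=a_*+\cc^2\NN_F,
\]
and $\NN_F(t):=\int_0^\infty(JF)(t,v_F,y)\,dy$ is the firing rate. The velocity
$J(v_F,y)$ changes sign at $y_F:=y_Lv_F/(v_E-v_F)$. The boundary conditions are
\begin{equation}\label{eq:BC}
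\begin{aligned}
&F(t,0,y)=F(t,v_F,y)=0&&\text{for }y<y_F,\\
&(JF)(t,0,y)=(JF)(t,v_F,y)&&\text{for }y>y_F,\\
&K_FF-a_F\partial_yF=0&&\text{at }y=0.
\end{aligned}
\end{equation}
Solutions are variational, as in \cite{FM}; the definition is in
Section~\ref{sec:WP}.

\subsection{Main results}
As in \cite{FM}, the admissible weights are
$\omega=\langle y\rangle^k:=(1+y^2)^{k/2}$ with $k>1$ and $\omega=e^{\alpha y}$
with $\alpha>0$. We set
\[
\|f\|_{L^p_\omega}:=\|\omega f\|_{L^p(\OO)},\qquad
\|f\|_*:=\int_0^\infty\langle y\rangle\,\|f(\cdot,y)\|_{L^\infty(0,v_F)}\,dy .
\]
The first result concerns the nonlinear evolution.

\begin{theo}\label{th:exist}
There is $\eta_0>0$, depending only on $v_F,v_E,y_L,a_*,y_*$, with the
following property. Let $\omega$ be admissible and $0\le F_0\in L^\infty_\omega$.
If $\cc>0$, assume that $(\cc+\cc^2)\|F_0\|_*\le\eta_0$. Then
\eqref{eq:VCk}--\eqref{eq:BC} has a solution
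$F\in L^\infty(0,\infty;L^\infty_\omega)$ with initial datum $F_0$, which is
nonnegative and conserves mass. If $F_0\in L^2_\omega$, then
$F\in C([0,\infty);L^2_\omega)$.
\end{theo}

For exponential weights and for $k>2$, the assumption holds when
$(\cc+\cc^2)\|F_0\|_{L^\infty_\omega}<\eta(\omega):=
\eta_0/\int_0^\infty\langle y\rangle\omega^{-1}dy$. This is
\cite[Theorem~1.1]{FM}, whose printed statement needs two corrections. First,
continuity in $L^2_\omega$ requires $F_0\in L^2_\omega$, which does not follow
from $F_0\in L^\infty_\omega$. Second, for $1<k\le2$, smallness in
$L^\infty_\omega$ is not enough: by Lemma~\ref{lem:nec}, there is no solution if
$\cc>0$ and $F_0=\eps\langle y\rangle^{-k}$, however small $\eps>0$ is. (For
these weights the constant $C_3$ of \cite[Section~5]{FM} is infinite.) Weak
solutions without a smallness condition, and without uniform bounds, have
recently been constructed in \cite{FMS}.

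\smallskip
We turn to steady states. These exist for $\cc<v_F/v_E$ by \cite{PS}. For the
linear equation, boundedness of the steady state and convergence to it were
proved in \cite{DPSZ}. Exponential convergence in a weighted total variation
norm was proved in \cite{DKXZ}, and \cite{FM} obtained constructive rates in
$L^p_\omega$. We set
\[
w_F:=\log\frac{v_E}{v_E-v_F}>\frac{v_F}{v_E}.
\]

\begin{theo}\label{th:stab}
If $0\le\cc<w_F$, then \eqref{eq:VCk}--\eqref{eq:BC} has a stationary solution
$\MMM$ which is a probability density, and $\MMM\in L^\infty_\omega\cap C(\OO)$
for every admissible $\omega$. For every such $\omega$ there are constructive
constants $C\ge1$ and $\lambda>0$ for which the following holds. Let
$p\in[1,\infty]$ and $f_0\in L^2_\omega\cap L^p_\omega$ with $\int_\OO f_0=0$.
Then the linear problem with frozen coefficients $K_\MMM,a_\MMM$ has a unique
solution $f\in C([0,\infty);L^2_\omega)$ starting from $f_0$, and
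\[
\|f_t\|_{L^p_\omega}\le Ce^{-\lambda t}\|f_0\|_{L^p_\omega},\qquad t\ge0 .
\]
\end{theo}

This is \cite[Theorem~1.2]{FM}, with an explicit range of $\cc$ in place of an
unspecified small threshold.

\smallskip
Both theorems rest on an estimate for the linear equation
\begin{equation}\label{eq:lin}
\partial_tf+\partial_v(Jf)+\partial_y(Kf-\fa\,\partial_yf)=0,\qquad K:=\fb-y,
\end{equation}
with boundary conditions \eqref{eq:BC}, where $K,\fa$ replace $K_F,a_F$. Here
$\fa,\fb$ are measurable functions of time and, for some constant $a^*$,
\begin{equation}\label{eq:coef}
a_*\le\fa\le a^*,\qquad y_*\le\fb\le a^* .
\end{equation}

\begin{theo}\label{th:ultra}
Let $t>s\ge0$ and $\tau:=t-s$. There is a kernel $p_{t,s}$ such that every
solution of \eqref{eq:lin} satisfies
$f_t(x)=\int_\OO p_{t,s}(x',x)f_s(x')\,dx'$ and, for every $\alpha>0$,
\begin{equation}\label{eq:kernel}
0\le p_{t,s}(x',x)\le C_\alpha\max(1,\tau^{-2})\,e^{-\alpha|y-e^{-\tau}y'|}
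\quad\text{a.e.}
\end{equation}
In particular, for every admissible weight $\omega$,
\begin{equation}\label{eq:ultra}
\|f_t\|_{L^\infty_\omega}\le C\max(1,\tau^{-2})\,\|f_s\|_{L^1_\omega}.
\end{equation}
\end{theo}

Here and below, constants may depend on $v_F,v_E,y_L,a_*,y_*,a^*$ and on the
weight, but not otherwise on $\fa,\fb$. In \cite[Theorem~1.3]{FM}, estimate
\eqref{eq:ultra} is proved for exponential weights, with a factor
$e^{\kappa\tau}\tau^{-\nu}$ for some $\nu>0$. Our bound gives this with $\nu=2$
and $\kappa=1$, and it includes polynomial weights.

The proofs in \cite{FM} combine twisted weights, a boundary penalization, a
hypoelliptic estimate of H\'erau type, the arguments of Nash and Moser, and the
H\"older and Harnack estimates for kinetic equations. We replace these by one
observation. In a logarithmic variable, the voltage solves $\dot w=y-g(w)$ on a
circle, and the reset is a \emph{downward} jump of $g$. So the reset can only
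separate trajectories, and raising the conductance advances the phase at a
definite rate, however many spikes occur. A shift of the noise with two
parameters then shows that a neuron avoids any set of small measure with a fixed
probability. Summing a series gives ultracontractivity. The same shift gives
the Doeblin condition.

Several ingredients come from earlier work. The stochastic process, its link
with the equation and the use of Harris' theorem for it are due to Dou, Kong, Xu
and Zhou \cite{DKXZ}. The logarithmic variable is used in the interior of $\OO$
in \cite[Section~4]{FM}, and the good sign of the reset underlies
\cite[Lemma~2.1]{FM}. One-sided Lipschitz flows are a classical subject, see
\cite{BJM}. So is the study of densities through finite-dimensional shifts of a
Gaussian measure, see \cite{DLS}. Our iteration is in the spirit of De Giorgi's
truncations, and we add weights in the manner of Davies \cite{Da}. The trace
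argument follows \cite{DL,Mi,FM}, the two fixed point schemes follow
\cite{FM,PS}, and the proof of Harris' theorem follows \cite{HM,CM}. We do not
use any result about the VCk equation from these papers.

\smallskip
Section~\ref{sec:flow} constructs the trajectories and identifies their law with
the solution of \eqref{eq:lin}. Section~\ref{sec:ultra} proves
Theorem~\ref{th:ultra}, and Section~\ref{sec:NL} proves Theorem~\ref{th:exist}.
Section~\ref{sec:DH} contains the Doeblin--Harris argument, from which
Theorem~\ref{th:stab} is deduced in Section~\ref{sec:large}.

\section{Trajectories, growth estimates and well-posedness}\label{sec:flow}

Condition \eqref{eq:coef} is invariant under time translation, so we usually
take the initial time to be $0$. For the standard facts on Brownian motion used
below, see \cite{KS}.

\subsection{The trajectories}
Let $B$ be a Brownian motion and let
$\Gamma(z)_t:=z_t+\sup_{r\le t}\max(-z_r,0)$ be the Skorokhod map. It satisfies
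$\Gamma(z)\ge z$, fixes nonnegative paths and is $2$-Lipschitz for the uniform
norm on $[0,t]$. The conductance started from $y_0\ge0$ is
\[
Y_t:=e^{-t}\,\Gamma(y_0+X)_t,\qquad X_t:=\int_0^te^r\fb\,dr+M_t,\qquad
M_t:=\int_0^te^r\sqrt{2\fa}\,dB_r .
\]
It solves $dY=(\fb-Y)dt+\sqrt{2\fa}\,dB$ with reflection at $0$. The process $M$
is a Brownian motion run with the deterministic clock
$\sigma(t):=\int_0^t2\fa e^{2r}dr\le a^*e^{2t}$.

For the voltage we use the phase $w:=\log(v_E/(v_E-v))\in[0,w_F)$. The measures
$dv$ and $dw$ are comparable, and $\dot v=J$ becomes
\begin{equation}\label{eq:ode}
\dot W=Y-g(W),\qquad g(w):=y_L(e^w-1)\quad\text{for }0\le w<w_F .
\end{equation}
We extend $g$ to $\R$ with period $w_F$. On each cell $[nw_F,(n+1)w_F)$ it
increases from $0$ to $y_F$, with slope between $y_L$ and $L:=y_Le^{w_F}$. Its
jumps are downward, so
\begin{equation}\label{eq:osl}
g(w')-g(w)\le L(w'-w)\qquad\text{whenever }w'\ge w .
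\end{equation}

Given a continuous path $Y\ge0$ and $W_0\in\R$, we solve \eqref{eq:ode} in the
current cell until $W$ reaches its right end, and then continue in the next
cell. Such a passage is a spike, and it requires $Y\ge y_F$. Since
$Y\ge0=g(nw_F)$, the solution never leaves a cell on the left. Since
$\dot W\le Y$, spikes do not accumulate. Adding $w_F$ to $W_0$ adds $w_F$ to
$W_t$.

Let $V_t$ be the voltage with phase $W_t\bmod w_F$. Then $Z:=(V,Y)$ is a Markov
process. We denote by $S_{t,s}f$ the image of the measure $f\,dx$ under its
transition from time $s$ to time $t$, and we write $S_t:=S_{t,0}$. These
operators preserve positivity and mass, and $S_{t,s}=S_{t,r}S_{r,s}$.

\begin{lem}\label{lem:mono}
Let $W,W'$ be driven by $Y,Y'$, and let $D:=W'-W$.

{\rm(i)} If $D_0\ge0$ and $Y'\ge Y$, then
$D_t\ge e^{-Lt}\bigl(D_0+\int_0^t(Y'-Y)\bigr)$.

{\rm(ii)} If $D_0>e^{Lt}\int_0^t|Y'-Y|$, then $D_t>0$.
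\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
By \eqref{eq:osl}, we have $(e^{Lt}D)'\ge e^{Lt}(Y'-Y)$ a.e.\ as long as
$D\ge0$. This gives (ii). It also gives (i) once we know that $D$ stays
nonnegative. If $D$ vanishes at some time, then $W$ and $W'$ remain in a common
cell for a short while. There $g$ is Lipschitz, so the usual comparison
principle gives $D\ge0$ on that interval.
\end{proof}

\subsection{Growth estimates}
We use the classical theory of the one-dimensional parabolic problem
\begin{equation}\label{eq:1D}
\partial_t\rho+\partial_y(K\rho-\fa\,\partial_y\rho)=G,\qquad
K\rho-\fa\,\partial_y\rho=0\ \text{ at }y=0 .
\end{equation}
In the variable $z=e^ty$ it has bounded coefficients, depending only on $t$, on
bounded time intervals. For $\rho_0$ and $G$ in $L^1\cap L^2$ it has a unique
variational solution in $C_tL^2\cap L^2_tH^1$. This solution obeys the chain
rule and the weak maximum principle. Moreover, any bounded family of finite
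measures which solves \eqref{eq:1D} against smooth test functions with
$\partial_y\psi|_{y=0}=0$ coincides with it, by duality with the backward
Neumann problem. See \cite[Chapters~III and IV]{LSU}. By It\^o's formula, this
applies with $G=0$ to the law $\rho_t$ of $Y_t$ when $Y_0$ is distributed
according to $\rho_0\,dy$. We define $\rho_t$ for any $\rho_0\ge0$ by monotone
convergence.

\begin{lem}\label{lem:growth}
{\rm(i)} For all $\alpha>0$ and $t,y_0\ge0$, we have
$\EE\,e^{\alpha|Y_t-e^{-t}y_0|}\le C_\alpha$.

{\rm(ii)} If $0\le f(v,y)\le\rho_0(y)$, then $S_tf\le C\rho_t$ for $t\le1$.

{\rm(iii)} Let $m=m(y)>0$ be $C^2$, with $m'(0)\le0$ and $|m'|+|m''|\le C_0m$.
Then $S_tm\le Cm(e^ty)$ for $t\le1$, where $C$ depends on $m$ only through $C_0$.

{\rm(iv)} If $\omega$ is admissible or equal to $1$, then $S_t$ is bounded on
$L^p_\omega$, uniformly in $t\le1$ and $p\in[1,\infty]$.
\end{lem}

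\begin{proof}[Proof of Lemma~\ref{lem:growth}]
(i) We have
$|Y_t-e^{-t}y_0|\le2e^{-t}\sup_{[0,t]}|X|\le2a^*+2e^{-t}\sup_{[0,t]}|M|$. Since
$\sigma(t)\le a^*e^{2t}$, the last term has Gaussian tails, uniformly in $t$.

(ii) Fix the path $Y$. The map $W_0\mapsto W_t$ sends a period into a period.
By Lemma~\ref{lem:mono}(i), it multiplies distances by at least $e^{-Lt}$. So
the image of $dw$ on the circle is at most $e^{Lt}dw$. Now average over $Y$.

(iii) By monotone convergence, it is enough to treat a compactly supported
$\rho_0\le m$. The density $u(t,z)$ of $e^tY_t$ solves
$\partial_tu=e^{2t}\fa\,\partial_{zz}u-e^t\fb\,\partial_zu$, with zero flux
$e^t\fb u-e^{2t}\fa\,\partial_zu$ at $z=0$. For $C$ large, $e^{Ct}m(z)$ is a
supersolution on $[0,1]$, and its flux at $z=0$ is nonnegative. Hence
$u\le e^{Ct}m$, and we conclude by (ii).

(iv) The function $\log\omega$ is nondecreasing and Lipschitz, so (i) gives
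$\EE\,\omega(Y_t)\le C\omega(y_0)$. This is the case $p=1$. The case $p=\infty$
is (iii) with $m=1/\omega$. The others follow by interpolation.
\end{proof}

In particular, $S_{t,s}$ maps $L^1$ into $L^1$, by density of bounded functions.

\subsection{The law of the process is the variational solution}\label{sec:WP}
A \emph{solution} of \eqref{eq:lin} is a function $f$ such that, for all $T>0$,
we have $f\in C([0,T];L^2(\OO))$, $\partial_yf\in L^2((0,T)\times\OO)$ and the
following holds. There is a flux $j\in L^2_{\rm loc}([0,T]\times[0,\infty))$,
vanishing for $y<y_F$, such that
\begin{equation}\label{eq:weak}
\Bigl[\int_\OO f\psi\Bigr]_0^t
+\int_0^t\!\!\int_0^\infty j\,[\psi]_{v=0}^{v=v_F}
=\int_0^t\!\!\int_\OO f(\partial_t\psi+J\partial_v\psi)
+(Kf-\fa\,\partial_yf)\partial_y\psi
\end{equation}
for all $t\le T$ and $\psi\in C^1_c([0,T]\times\overline\OO)$. The traces of $f$
at $v=0$ and $v=v_F$ are then $j/J$, which expresses \eqref{eq:BC}. This class
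contains the solutions of \cite[Theorem~2.2]{FM}. In the nonlinear problem,
$\NN_F=\int j\,dy$.

The flux is determined by $f$. Indeed, take
$\psi=\chi(t,y)\chi_0(v/\eps)$, where $\chi_0$ decreases from $1$ to $0$ on
$[0,1]$, and let $\eps\to0$. This also gives
\begin{equation}\label{eq:flux}
|j(t,y)|\le v_E\,y\,\|f_t(\cdot,y)\|_{L^\infty(0,v_F)}.
\end{equation}

We first check that solutions are renormalized. Set
\[
\QQ_\beta(u,\psi):=\beta(u)\bigl(\partial_t\psi+\partial_v(J\psi)\bigr)
-u\beta'(u)\psi\,\partial_vJ+(Ku-\fa\,\partial_yu)\,\partial_y(\beta'(u)\psi).
\]

\begin{lem}\label{lem:renorm}
Let $f$ be a solution and let $\beta\in C^2(\R)$, with $\beta',\beta''$ bounded.
Then, for $\psi$ as above,
\begin{equation}\label{eq:renorm}
\Bigl[\int_\OO\beta(f)\psi\Bigr]_0^t
+\int_0^t\!\!\int_0^\infty\bigl[J\beta(j/J)\psi\bigr]_{v=0}^{v=v_F}
=\int_0^t\!\!\int_\OO\QQ_\beta(f,\psi).
\end{equation}
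Moreover, the local $L^2$ norms of $j$ are bounded by a multiple of
$\sup_{[0,T]}\|f_t\|_{L^2}+\|\partial_yf\|_{L^2((0,T)\times\OO)}$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:renorm}]
Let $\varrho\in C_c^\infty(0,1)$ be a probability density, put
$v_\zeta:=(1-\eps)v+\eps v_F\zeta$, and define
$f^\eps(t,v,y):=\int_0^1f(t,v_\zeta,y)\varrho(\zeta)\,d\zeta$. This function is
smooth in $v\in[0,v_F]$ and only involves interior values of $f$. Since $J$ is
affine in $v$, a direct computation shows that, for each $v$, $f^\eps$ solves
\eqref{eq:1D} with
\begin{equation}\label{eq:comm}
G=q^\eps-\partial_v(Jf^\eps),\qquad
q^\eps:=\frac1{v_F}\int_0^1f(t,v_\zeta,y)\,
\partial_\zeta\bigl(J(v_F\zeta,y)\varrho(\zeta)\bigr)\,d\zeta .
\end{equation}
The last kernel has integral zero, so $q^\eps\to0$ in $L^2$, locally in $y$.
Also $f^\eps\to f$ in $C([0,T];L^2)$ and $\partial_yf^\eps\to\partial_yf$ in
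$L^2$. The chain rule in $(t,y)$, integrated in $v$, gives
\begin{equation}\label{eq:chain}
\Bigl[\int_\OO\beta(u)\psi\Bigr]_0^t
+\int_0^t\!\!\int_0^\infty\bigl[J\beta(u)\psi\bigr]_{v=0}^{v=v_F}
=\int_0^t\!\!\int_\OO\QQ_\beta(u,\psi)+q\,\beta'(u)\psi
\end{equation}
for $(u,q)=(f^\eps,q^\eps)$ and for differences of two such pairs. Here
$\beta(s)=s^2$ is also allowed.

Take $\beta(s)=s^2$ and $\psi=(2v-v_F)J\chi(y)$, with a cutoff $\chi\ge0$. The
boundary term is then $v_F\iint\chi\,(|Ju|^2_{v=0}+|Ju|^2_{v=v_F})$. With
$u=f^\eps-f^{\eps'}$, all other terms tend to $0$, so both boundary values of
$Jf^\eps$ converge in $L^2_{\rm loc}$. With $u=f^\eps$, their limits satisfy the
stated bound. Both limits equal $j$, as we see by comparing \eqref{eq:chain} for
$\beta(s)=s$ with \eqref{eq:weak}. Finally,
$|J\beta(f^\eps)-J\beta(j/J)|\le C|Jf^\eps-j|$, so we can let $\eps\to0$ in
\eqref{eq:chain}.
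\end{proof}

\begin{prop}\label{prop:WP}
For $f_0\in L^2$, the function $f_t:=S_tf_0$ is the unique solution of
\eqref{eq:lin} starting from $f_0$. It belongs to $C([0,\infty);L^2_\omega)$ if
$f_0\in L^2_\omega$. If $f_0\ge0$, then $j\ge0$ and $j$ counts the spikes:
\begin{equation}\label{eq:count}
\int_0^t\!\!\int_0^\infty j=\int_\OO f_0(x)\,\EE_x\lfloor W_t/w_F\rfloor\,dx .
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:WP}]
\step{1} \textit{Uniqueness.} Let $\chi$ be a cutoff equal to $1$ near $0$. In
\eqref{eq:renorm}, take $\psi=(v_E-v)\chi(y/R)$ and let $\beta\ge0$ increase to
$s^2$. By monotone convergence, the boundary term tends to
\[
\int_0^t\!\!\int_{y_F}^\infty j^2\chi(y/R)\Bigl(\frac1{y-y_F}-\frac1y\Bigr)\ge0 .
\]
We have $J\partial_v\psi-\psi\,\partial_vJ=y_Lv_E\,\chi(y/R)$. We integrate
$K\psi\,\partial_y(f^2)$ by parts, and the term at $y=0$ has the good sign
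because $\fb\ge0$. The terms containing $\partial_y\psi$ vanish as $R\to\infty$,
since $K\partial_y\psi$ is bounded. Gronwall's lemma gives
\begin{equation}\label{eq:energy}
\sup_{[0,T]}\|f_t\|_{L^2}+\|\partial_yf\|_{L^2((0,T)\times\OO)}
\le C_T\|f_0\|_{L^2}.
\end{equation}
Solutions form a vector space, so uniqueness follows.

\step{2} \textit{Bounded data.} Let $f_0\ge0$ be bounded with compact support.
By Lemma~\ref{lem:growth}, $f_t:=S_tf_0\le C_{T,\alpha}e^{-\alpha y}$ on $[0,T]$
for all $\alpha>0$. Let $j$ be the expected counting measure of the points
$(t,Y_t)$ at which a spike occurs, integrated against $f_0$. It is finite and
carried by $\{y\ge y_F\}$. It\^o's formula gives \eqref{eq:weak} for smooth
$\psi$ with $\partial_y\psi|_{y=0}=0$, with $\fa f\partial_{yy}\psi$ in place of
$-\fa\,\partial_yf\partial_y\psi$. The proof of \eqref{eq:flux} applies, so $j$
is a bounded function.

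For each $v$, the function $f^\eps$ solves \eqref{eq:1D}, \eqref{eq:comm}
against these test functions. It is therefore the variational solution, and
\eqref{eq:chain} holds. Take $\beta(s)=s^2$. With $u=f^\eps$ and $\psi=1$, the
pointwise bound on $f$ controls $q^\eps$ and the boundary term, so
$\partial_yf^\eps$ is bounded in $L^2$. Hence $\partial_yf\in L^2$, and
\eqref{eq:weak} extends to all $\psi$ by density. With $u=f^\eps-f^{\eps'}$ and
$\psi=v(v_F-v)$, the boundary term vanishes, so $(f^\eps)$ is a Cauchy family in
$C([0,T];L^2(\psi\,dx))$. With the pointwise bound, this gives
$f\in C([0,T];L^2_\omega)$.

\step{3} \textit{General data.} Approximate the positive and negative parts of
$f_0$ from below by bounded functions with compact support. By
Lemma~\ref{lem:growth}(iv), \eqref{eq:energy} and Lemma~\ref{lem:renorm}, the
solutions converge in $C([0,T];L^2)$, and in $C([0,T];L^2_\omega)$ if
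$f_0\in L^2_\omega$. Their $y$-derivatives converge in $L^2$ and their fluxes in
$L^2_{\rm loc}$. Identity \eqref{eq:count} passes to the limit by monotone
convergence.
\end{proof}

\section{Ultracontractivity}\label{sec:ultra}

\subsection{Shifting the noise}
Let $\phi$ be a Lipschitz function on $[0,T]$ with $\phi(0)=0$. We denote by
$Y^\phi,W^\phi,Z^\phi$ the processes built from $X+e^t\phi$ instead of $X$. The
reflection does not act while the path is positive, so
\begin{equation}\label{eq:shift}
\phi=0\text{ on }[0,t_0],\quad Y>0\text{ and }Y+\phi\ge0\text{ on }[t_0,T]
\quad\Longrightarrow\quad Y^\phi=Y+\phi .
\end{equation}
The shift amounts to adding $\int_0^t(\dot\phi+\phi)/\sqrt{2\fa}$ to $B_t$.
Assume that $\int_0^T(\dot\phi+\phi)^2\le2a_*I$. By the Cameron--Martin formula,
the law of the shifted noise has a density with second moment at most $e^I$. By
the Cauchy--Schwarz inequality,
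\begin{equation}\label{eq:CM}
\PP(Z\in A)\ge e^{-I}\,\PP(Z^\phi\in A)^2
\end{equation}
for every measurable set $A$ of paths. By averaging, this remains true when
$\phi$ is random and independent of $B$, provided that the bound $I$ is
deterministic.

We shall use the shifts
\begin{equation}\label{eq:phi}
\phi=\xi_1h_1+\xi_2h_2,
\end{equation}
where $h_1=h_2=0$ on $[0,t_0]$. On $[t_0,T]$, the function $h_1$ is the
symmetric tent of height $1$, and $h_2$ grows linearly from $0$ to $1$. Thus
$\xi_2$ moves the final conductance, and $\xi_1$ moves the final phase without
changing the final conductance.

\begin{lem}\label{lem:small}
There are $\eps_0,\gamma\in(0,1)$ such that $\PP_x(Z_\ell\notin E)\ge\gamma$ for
every starting point $x$, every $\ell\in(0,1]$ and every Borel set $E$ with
$|E|\le\eps_0\ell^2$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $\mathcal G:=\{M>0\text{ on }[\ell/2,\ell]\}$. By the arcsine law,
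\[
\PP(\mathcal G)=\frac1\pi\arcsin\sqrt{\sigma(\ell/2)/\sigma(\ell)}\ge c_0>0,
\]
where $c_0$ depends only on $a_*/a^*$. On $\mathcal G$ we have
$e^tY_t\ge M_t>0$ for $t\in[\ell/2,\ell]$. Take \eqref{eq:phi} with
$[t_0,T]=[\ell/2,\ell]$ and $(\xi_1,\xi_2)$ uniform on $[0,\sqrt\ell\,]^2$. Then
$I\le C$, and $Y^\phi=Y+\phi$ on $\mathcal G$ by \eqref{eq:shift}.

Fix a noise in $\mathcal G$ and fix $\xi_2$, so that $Y^\phi_\ell=Y_\ell+\xi_2$
is fixed. By Lemma~\ref{lem:mono}(i), the function $\xi_1\mapsto W^\phi_\ell$
increases at rate at least $e^{-L}\int h_1=e^{-L}\ell/4$. Since $0\le g\le y_F$,
its range lies in an interval of length $1+y_F$, which meets a bounded number of
cells. Writing $E_y$ for the section of $E$ at height $y$, we get
\[
\bigl|\{\xi_1:\ Z^\phi_\ell\in E\}\bigr|\le C\ell^{-1}\,|E_{Y_\ell+\xi_2}| .
\]
We integrate in $\xi_2$ and divide by the area $\ell$ of the square. This gives
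$\PP(\mathcal G,\ Z^\phi_\ell\in E)\le C\ell^{-2}|E|$. For $\eps_0$ small, it
follows that $\PP(Z^\phi_\ell\notin E)\ge c_0/2$, and \eqref{eq:CM} concludes.
\end{proof}

\subsection{From small sets to a uniform bound}

\begin{prop}\label{prop:unif}
With $\tau=t-s>0$, we have
$\|S_{t,s}f\|_{L^\infty}\le C\max(1,\tau^{-2})\|f\|_{L^1}$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:unif}]
Let $f\ge0$ have mass $\mu>0$, let $\ell\le1$ and put $u:=S_{r+\ell,r}f$. The set
$E:=\{u>\mu/(\eps_0\ell^2)\}$ has measure at most $\eps_0\ell^2$. By
Lemma~\ref{lem:small}, $\int_Eu\le(1-\gamma)\mu$. So $u$ is the sum of two
nonnegative functions, one bounded by $\mu/(\eps_0\ell^2)$ and the other of mass
at most $(1-\gamma)\mu$.

As $S$ contracts $L^1$, we may assume that $\tau\le1$. Put
$t_n:=s+\tau n/(n+1)$ and $\ell_n:=t_n-t_{n-1}=\tau/(n(n+1))$. Starting from
$f^0:=f$, we split successively $S_{t_n,t_{n-1}}f^{n-1}=u^n+f^n$, with
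\[
\|u^n\|_{L^\infty}\le\frac{(1-\gamma)^{n-1}\mu}{\eps_0\ell_n^2},\qquad
\|f^n\|_{L^1}\le(1-\gamma)^n\mu .
\]
Then $S_{t,s}f=\sum_{n\le N}S_{t,t_n}u^n+S_{t,t_N}f^N$, and the last term tends
to $0$ in $L^1$. By Lemma~\ref{lem:growth}(iv) with $\omega=1$ and $p=\infty$,
\[
\|S_{t,s}f\|_{L^\infty}\le\frac{C\mu}{\tau^2}
\sum_{n\ge1}(1-\gamma)^{n-1}n^2(n+1)^2\le\frac{C'\mu}{\tau^2}.\qedhere
\]
\end{proof}

\subsection{Adding the weights}

\begin{proof}[Proof of Theorem~\ref{th:ultra}]
By Proposition~\ref{prop:WP}, $f_t=S_{t,s}f_s$. Put $\Theta:=\max(1,\tau^{-2})$.
A positive bounded operator from $L^1$ to $L^\infty$ has a bounded nonnegative
kernel, so Proposition~\ref{prop:unif} provides $0\le p_{t,s}\le C\Theta$.

Let $r:=t-\min(\tau/2,1)$, $\theta_1:=e^{s-r}$ and $\theta_2:=e^{r-t}$. Both
$p_{r,s}$ and $p_{t,r}$ are at most $C\Theta$. For $\beta=\pm\alpha$, write
\[
e^{\beta(y-e^{-\tau}y')}p_{t,s}(x',x)
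=\int_\OO p_{r,s}(x',x'')e^{\beta\theta_2(y''-\theta_1y')}\cdot
p_{t,r}(x'',x)e^{\beta(y-\theta_2y'')}\,dx'' .
\]
By the Cauchy--Schwarz inequality, this is at most
\[
C\Theta\,\Bigl(\EE\bigl[e^{2\alpha|Y_r-\theta_1y'|}\bigm|Y_s=y'\bigr]\Bigr)^{1/2}
\Bigl(e^{2\beta y}\,S_{t,r}\bigl(e^{-2\beta\theta_2y}\bigr)(x)\Bigr)^{1/2}.
\]
The first factor in parentheses is bounded by Lemma~\ref{lem:growth}(i). The
second is bounded by Lemma~\ref{lem:growth}(iii), with
$m=e^{-2\alpha\theta_2y}$ if $\beta>0$ and $m=\cosh(2\alpha\theta_2y)$ if
$\beta<0$. This proves \eqref{eq:kernel}.

If $\alpha_0$ is the Lipschitz constant of $\log\omega$, then
\begin{equation}\label{eq:omega}
\omega(y)\le e^{\alpha_0|y-e^{-\tau}y'|}\,\omega(e^{-\tau}y').
\end{equation}
As $\omega$ is nondecreasing, \eqref{eq:ultra} follows from \eqref{eq:kernel}.
\end{proof}

The kernel bound also contains the confinement estimate. For an exponential
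weight, we set $k:=2$.

\begin{cor}\label{cor:lyap}
For every admissible $\omega$ there is $A\ge1$ such that, for $t\ge1$ and
$p\in[1,\infty]$,
\begin{equation}\label{eq:lyap}
\|S_tf\|_{L^p_\omega}\le A\|f\|_{L^1}+Ae^{-(k-1)t}\|f\|_{L^p_\omega}.
\end{equation}
In particular, $S_t$ is bounded on $L^p_\omega$ uniformly in $t\ge0$ and $p$.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:lyap}]
Put $\theta:=e^{-t}$. For both kinds of weight,
$\omega(\theta y')\le C(1+\theta^k\omega(y'))$. By \eqref{eq:omega} and
\eqref{eq:kernel} with $\alpha=\alpha_0+1$,
\[
\omega(y)|S_tf(x)|\le C\int_\OO e^{-|y-\theta y'|}
\bigl(1+\theta^k\omega(y')\bigr)|f(x')|\,dx' .
\]
The operator with kernel $e^{-|y-\theta y'|}$ has norm at most $C$ from $L^1$ to
$L^p$, and at most $C/\theta$ from $L^p$ to $L^p$. This gives \eqref{eq:lyap}.
The last claim follows from $\|f\|_{L^1}\le C\|f\|_{L^p_\omega}$ and
Lemma~\ref{lem:growth}(iv).
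\end{proof}

\section{Existence for the nonlinear equation}\label{sec:NL}

\begin{lem}\label{lem:rate}
Let $0\le F_0\in L^2$ with $\|F_0\|_*<\infty$, and let $j$ be the flux of
$S_tF_0$. Then $\NN:=\int j\,dy$ satisfies $0\le\NN\le C_1\|F_0\|_*$, with $C_1$
independent of $F_0$. Moreover, on the set \eqref{eq:coef}, the map
$(\fa,\fb)\mapsto\NN$ is continuous for the weak-$*$ topology of
$L^\infty(0,\infty)$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:rate}]
We have $\|S_tF_0\|_*\le C\|F_0\|_*$. For $t\le1$ this follows from
Lemma~\ref{lem:growth}(i) and (ii), with $\rho_0(y)=\|F_0(\cdot,y)\|_{L^\infty}$.
For $t\ge1$ it follows from \eqref{eq:kernel}. The bound on $\NN$ is then
\eqref{eq:flux}.

Consider two paths $Y,Y'$ and let $\eps>e^{Lt}\int_0^t|Y'-Y|$. Let $n(w)$ and
$n'(w)$ be the corresponding values of $\lfloor W_t/w_F\rfloor$ when $W_0=w$. By
Lemma~\ref{lem:mono}, both $n(w)$ and $n'(w)$ lie between $n(w-\eps)$ and
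$n(w+\eps)$. Since $n(w+w_F)=n(w)+1$,
\[
\int_0^{w_F}|n'-n|\,dw\le\int_0^{w_F}\bigl(n(w+\eps)-n(w-\eps)\bigr)dw=2\eps .
\]
For two pairs of coefficients and any coupling of the processes $X,X'$,
identity \eqref{eq:count} therefore gives
\[
\Bigl|\int_0^t(\NN'-\NN)\Bigr|\le C_t\|F_0\|_*\ \EE\sup_{[0,t]}|X'-X| .
\]
We realize all these processes as $\int_0^te^r\fb\,dr+\widetilde B_{\sigma(t)}$,
with a single Brownian motion $\widetilde B$. If a sequence of coefficients
converges weakly-$*$, then $\int_0^te^r\fb\,dr$ and $\sigma(t)$ converge locally
uniformly, so the right-hand side tends to $0$. As the rates are uniformly
bounded, they converge weakly-$*$. This suffices, because the topology is
metrizable on bounded sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
Take $a^*:=1+\max(a_*,y_*)$ and $\eta_0:=1/C_1$. Note that
$F_0\in L^\infty_\omega\subset L^2$. If $\cc=0$, the problem is linear and
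$F_t=S_tF_0$ solves it. If $\cc>0$, consider the convex, weakly-$*$ compact set
\[
\mathfrak N:=\{N\in L^\infty(0,\infty):\ 0\le N\le C_1\|F_0\|_*\}.
\]
For $N\in\mathfrak N$, the coefficients $\fa=a_*+\cc^2N$ and $\fb=y_*+\cc N$
satisfy \eqref{eq:coef}. By Lemma~\ref{lem:rate}, $N\mapsto\NN$ is a continuous
map of $\mathfrak N$ into itself. It has a fixed point by the
Schauder--Tychonoff theorem, and the corresponding $F_t:=S_tF_0$ solves the
nonlinear problem.

In both cases $F$ is nonnegative and conserves mass. It is bounded in
$L^\infty_\omega$ by Corollary~\ref{cor:lyap}, and its continuity is given by
Proposition~\ref{prop:WP}.
\end{proof}

We now justify the second correction mentioned after Theorem~\ref{th:exist}.
When $\cc>0$, the coefficients of \eqref{eq:VCk} are locally integrable only if
$\NN_F$ is.

\begin{lem}\label{lem:nec}
Let $0\le F\in L^\infty(0,T;L^1)$ solve \eqref{eq:VCk}--\eqref{eq:BC}, with
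$\NN_F\in L^1(0,T)$. Then $\int_\OO yF_0<\infty$. In particular, $F_0$ cannot be
$\eps\langle y\rangle^{-k}$ with $k\le2$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:nec}]
We use \eqref{eq:weak} with all derivatives on the test function. Let
$\chi_R:=\chi(y/R)$, with $\chi$ as before and $R\ge1$. For $\psi=w(v)\chi_R$ we
have $J\partial_v\psi=(y-g)\chi_R$. The boundary term is at most
$w_F\int_0^T\NN_F$, and the remaining terms are bounded uniformly in $R$. Hence
$\int_0^T\!\int_\OO yF<\infty$. For $\psi=\langle y\rangle\chi_R$ we have
$|K_F\partial_y\psi+a_F\partial_{yy}\psi|\le C(1+\NN_F+y)$. So
$\int_\OO\langle y\rangle\chi_RF_0\le\int_\OO\langle y\rangle F_t+C$, with $C$
independent of $R$. The right-hand side is finite for a.e.\ $t$.
\end{proof}

\section{The Doeblin--Harris argument}\label{sec:DH}

In this section $\fa$ and $\fb$ are constant, so that $S_t$ is a semigroup.

\begin{lem}\label{lem:doeblin}
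There is an explicit $T\ge2$ and, for each $R>0$, an explicit
$\gamma_R\in(0,1)$ such that
\[
\PP_x(Z_T\in E)-\PP_{x'}(Z_T\in E)\le1-\gamma_R
\]
for all Borel sets $E$ and all $x,x'$ with $y,y'\le R$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:doeblin}]
Let $\bar y:=y_F/2$ and let $\bar w\in(0,w_F)$ solve $g(\bar w)=\bar y$. Set
\[
\delta:=\frac{\bar y\,e^{-L}}{4(2+3/y_L)},\qquad
T:=2+\frac1{y_L}\log^+\frac{w_F}\delta,\qquad
\mathcal G:=\{|Y-\bar y|\le\delta\text{ on }[1,T]\}.
\]

\step{1} \textit{The event $\mathcal G$ has probability at least $c_R>0$ if
$y_0\le R$.} Let $m$ go linearly from $y_0$ to $\bar y$ on $[0,1]$ and then stay
constant. Take $\phi_t:=m_t-e^{-t}(y_0+\int_0^te^r\fb\,dr)$. Then
$\dot\phi+\phi=\dot m+m-\fb$, so $I\le C(1+R)^2$. Also
$Y^\phi=e^{-t}\Gamma(e^tm+M)$, so $|Y^\phi-m|\le2\sup_{[0,T]}|M|$. The Brownian
small ball estimate gives
\[
\PP\Bigl(\sup_{[0,T]}|M|\le\delta/2\Bigr)\ge
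\exp\Bigl(-\frac{\pi^2a^*e^{2T}}{2\delta^2}\Bigr),
\]
and the claim follows from \eqref{eq:CM}.

\step{2} \textit{Covering a fixed square.} Take \eqref{eq:phi} with $t_0=T-1$
and $(\xi_1,\xi_2)$ uniform on $[-\bar y/2,\bar y/2]\times[-2\delta,2\delta]$.
Fix a noise in $\mathcal G$. Since $3\delta<\bar y/2$, we have
$Y^\phi=Y+\phi\in(0,y_F)$ on $[1,T]$, and no spike occurs after time $1$. Reduce
the phase at time $1$ modulo $w_F$. Then $D:=W^\phi-\bar w$ solves
\[
\dot D=\xi_1h_1+(Y-\bar y+\xi_2h_2)-\mu D\quad\text{on }[1,T],
\qquad y_L\le\mu(t)\le L .
\]
For $\xi_1=\pm\bar y/2$, Duhamel's formula yields
\[
\pm D_T\ge\frac{\bar y\,e^{-L}}4-\frac{3\delta}{y_L}-w_Fe^{-y_L(T-1)}\ge\delta .
\]
Moreover $\xi_1\mapsto D_T$ is $1$-Lipschitz, because $g$ increases on the cell
and $\int h_1\le1$. So every Borel subset of $[-\delta,\delta]$ has a preimage
of at least the same measure. Finally, $Y^\phi_T=Y_T+\xi_2$ covers
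$[\bar y-\delta,\bar y+\delta]$ as $\xi_2$ varies.

Let $Q$ be the square with centre $(\bar w,\bar y)$ and side $2\delta$, and
measure areas in the variables $(w,y)$. We have shown that
$\PP(Z^\phi_T\in E)\ge c_R|E\cap Q|/(4\bar y\delta)$. By \eqref{eq:CM}, there is
an explicit $\gamma_R$ such that $\PP_x(Z_T\in E)\ge\gamma_R$ whenever $y\le R$
and $E$ contains half of the area of $Q$. Either $E$ or its complement has this
property. We apply the bound at $x'$ in the first case and at $x$ in the second.
\end{proof}

\begin{prop}\label{prop:harris}
There is an $S_t$-invariant probability density $\MMM$ such that
$\|\MMM\|_{L^\infty_\omega}\le C$ for every admissible $\omega$. For every such
$\omega$ there are explicit $C,\lambda>0$ such that
$\|S_tf\|_{L^p_\omega}\le Ce^{-\lambda t}\|f\|_{L^p_\omega}$ for all $t\ge0$,
all $p\in[1,\infty]$ and all $f\in L^p_\omega$ with $\int_\OO f=0$.
\end{prop}

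\begin{proof}[Proof of Proposition~\ref{prop:harris}]
Write $\|\cdot\|$ for the norm of $L^p_\omega$. By \eqref{eq:lyap}, we can fix
$T_1\ge T$ such that $P:=S_{T_1}$ satisfies
\begin{equation}\label{eq:lyap2}
\|Pf\|\le\tfrac12\|f\|+A\|f\|_{L^1}.
\end{equation}
By H\"older's inequality, we can fix $R$, independent of $p$, such that
$\int_{y>R}|f|\le\|f\|/(16A)$. Put $\gamma_1:=\gamma_R/4$ and consider the
equivalent norm $\|f\|':=\|f\|_{L^1}+\frac{\gamma_1}{2A}\|f\|$. Let $f\ne0$ have
zero mass, so that $f_+$ and $f_-$ both have mass $\mu:=\|f\|_{L^1}/2$.

Suppose first that $\|f\|\le4A\|f\|_{L^1}$. Then $f_+$ and $f_-$ each have at
least half of their mass in $\{y\le R\}$. With $E:=\{S_Tf>0\}$,
Lemma~\ref{lem:doeblin} gives
\[
\|Pf\|_{L^1}\le2\int_ES_Tf
=\frac2\mu\iint f_+(x)f_-(x')\bigl(\PP_x(Z_T\in E)-\PP_{x'}(Z_T\in E)\bigr)
\le(1-\gamma_1)\|f\|_{L^1}.
\]
With \eqref{eq:lyap2}, we get $\|Pf\|'\le(1-\gamma_1/2)\|f\|'$.

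Suppose next that $\|f\|>4A\|f\|_{L^1}$. Then $\|Pf\|\le\frac34\|f\|$ and
$\|f\|'\le\frac3{4A}\|f\|$, so
\[
\|Pf\|'\le\|f\|'-\frac{\gamma_1}{8A}\|f\|\le(1-\gamma_1/6)\|f\|' .
\]

Thus $P$ is a strict contraction on functions of zero mass. The decay estimate
follows, since $S_t$ is bounded on $L^p_\omega$. By Banach's theorem, $P$ has a
unique fixed point $\MMM$ among the probability densities in $L^p_\omega$. It
does not depend on $(p,\omega)$, being the limit of $P^nf_0$ for any bounded
probability density $f_0$ with compact support. Since $S_t\MMM$ is also a fixed
point, $S_t\MMM=\MMM$. Finally, \eqref{eq:lyap2} gives $\|\MMM\|\le2A$.
\end{proof}

\section{The steady state and its stability}\label{sec:large}

\begin{proof}[Proof of Theorem~\ref{th:stab}]
For a number $N\ge0$, let $\MMM_N$ be the invariant density associated with
$\fa=a_*+\cc^2N$ and $\fb=y_*+\cc N$. By Proposition~\ref{prop:WP}, it is a
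stationary solution of \eqref{eq:lin}. Let $\Phi(N)\ge0$ be its firing rate. We
look for a fixed point of $\Phi$.

\step{1} \textit{$\Phi$ is continuous.} Restrict $N$ to a bounded interval and
choose $a^*$ accordingly. Fix a bounded probability density $F_0$ with compact
support, and let $\NN_N(t)$ be the firing rate of $S_tF_0$. By
Lemma~\ref{lem:rate}, the function $N\mapsto\int_t^{t+1}\NN_N$ is continuous. By
\eqref{eq:flux} and Proposition~\ref{prop:harris} with $p=\infty$ and
$\omega=e^y$, applied to $F_0-\MMM_N$, it converges uniformly to $\Phi$ as
$t\to\infty$.

\step{2} \textit{A fixed point exists.} Let $m_i:=\int_\OO y^i\MMM_N$. Since
$\MMM_N$ and its flux decay exponentially, we may take $\psi=w(v)$ and
$\psi=y^2$ in \eqref{eq:weak}. We obtain
\[
w_F\Phi(N)=\int_\OO(y-g)\MMM_N\le m_1,\qquad m_1^2\le m_2=\fb\,m_1+\fa .
\]
Hence $w_F\Phi(N)\le\fb+\sqrt\fa\le y_*+\sqrt{a_*}+\cc N+\cc\sqrt N$. As
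$\cc<w_F$, we have $\Phi(N)<N$ for all $N$ above an explicit threshold. By the
intermediate value theorem, $\Phi$ has a fixed point $N$ below that threshold.
Then $\MMM:=\MMM_N$ is a steady state of \eqref{eq:VCk}--\eqref{eq:BC}.

\step{3} \textit{Conclusion.} The bound on $\MMM$ in $L^\infty_\omega$, the
well-posedness of the linear problem and the decay estimate are given by
Propositions~\ref{prop:WP} and~\ref{prop:harris}. The constants are
constructive, since Step~2 provides an explicit $a^*$.

It remains to check interior continuity. By H\"ormander's theorem
\cite[Theorem~1.1]{Ho}, an operator $X_1^2+X_0+c$ with smooth real coefficients
is hypoelliptic if the Lie algebra generated by the vector fields $X_0,X_1$ has
full rank at every point. The stationary equation has this form, with
$X_1=\sqrt\fa\,\partial_y$ and $X_0=-J\partial_v-K\partial_y$. The fields $X_1$
and $[X_1,X_0]=\sqrt\fa\,(\partial_y-(v_E-v)\partial_v)$ are independent on
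$\OO$. Hence $\MMM\in C^\infty(\OO)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJM} F.~Bouchut, F.~James and S.~Mancini, Uniqueness and weak stability
for multi-dimensional transport equations with one-sided Lipschitz coefficient,
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 4 (2005), 1--25.

\bibitem{CTSM} D.~Cai, L.~Tao, M.~Shelley and D.~W. McLaughlin, An effective
kinetic representation of fluctuation-driven neuronal networks with application
to simple and complex cells in visual cortex, \emph{Proc. Natl. Acad. Sci. USA}
101 (2004), 7757--7762.

\bibitem{CM} J.~A. Ca\~nizo and S.~Mischler, Harris-type results on geometric
and subgeometric convergence to equilibrium for stochastic semigroups,
\emph{J. Funct. Anal.} 284 (2023), 109830.

\bibitem{Da} E.~B. Davies, Explicit constants for Gaussian upper bounds on heat
kernels, \emph{Amer. J. Math.} 109 (1987), 319--333.

\bibitem{DLS} Yu.~A. Davydov, M.~A. Lifshits and N.~V. Smorodina, \emph{Local
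Properties of Distributions of Stochastic Functionals}, Amer. Math. Soc., 1998.

\bibitem{DL} R.~J. DiPerna and P.-L. Lions, Ordinary differential equations,
transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{DKXZ} X.~Dou, F.~Kong, W.~Xu and Z.~Zhou, A voltage-conductance kinetic
system from neuroscience: probabilistic reformulation and exponential
ergodicity, arXiv:2305.03992.

\bibitem{DPSZ} X.~Dou, B.~Perthame, D.~Salort and Z.~Zhou, Bounds and long term
convergence for the voltage-conductance kinetic system arising in neuroscience,
arXiv:2202.12539.

\bibitem{FM} C.~Fonte Sanchez and S.~Mischler, On the Voltage-Conductance
kinetic equation, arXiv:2408.02471.

\bibitem{FMS} C.~Fonte Sanchez, S.~Mischler and D.~Salort, Existence of
solutions to the Voltage-Conductance kinetic equation in a general conductivity
regime, arXiv:2607.22112.

\bibitem{HM} M.~Hairer and J.~C. Mattingly, Yet another look at Harris' ergodic
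theorem for Markov chains, in \emph{Seminar on Stochastic Analysis, Random
Fields and Applications VI}, Birkh\"auser, 2011, 109--117.

\bibitem{Ho} L.~H\"ormander, Hypoelliptic second order differential equations,
\emph{Acta Math.} 119 (1967), 147--171.

\bibitem{KS} I.~Karatzas and S.~E. Shreve, \emph{Brownian Motion and Stochastic
Calculus}, 2nd ed., Springer, 1991.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva,
\emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc.,
1968.

\bibitem{Mi} S.~Mischler, On the trace problem for solutions of the Vlasov
equation, \emph{Comm. Partial Differential Equations} 25 (2000), 1415--1443.

\bibitem{PS} B.~Perthame and D.~Salort, On a voltage-conductance kinetic system
for integrate and fire neural networks, \emph{Kinet. Relat. Models} 6 (2013),
841--864.

\end{thebibliography}

\end{document}
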